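# Curved intersecting branes and a mirror-free standard model spectrum in the IKKT matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact solutions of the undeformed IKKT matrix model whose normalizable fermionic zero modes are precisely three generations of quarks and leptons, including right-handed neutrinos. There are no mirror fermions and no exotic zero modes. The solutions consist of five non-compact stacks, two flat and three along quantized complex curves. The number of generations equals the degree of the curves. For suitable fluxes the bosonic fluctuations have no negative mode, and all bosons connecting different stacks are massive, except for two Higgs doublets whose mass can be tuned to zero. All four Yukawa matrices have full rank, and the quark couplings approach a geometric hierarchy. The analysis is classical, and the gauge multiplets propagate in the extra dimensions.

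## 1 Introduction

The IKKT model [1] is a candidate for a non-perturbative definition of type IIB string theory. A basic test is whether it has solutions that carry the chiral matter of the standard model (SM).

Chatzistavrakidis, Steinacker and Zoupanos [2] showed that chiral zero modes arise where flat non-commutative branes intersect. They proposed a realization of the SM on four D7 stacks, with three generations produced by fluxes on fuzzy spheres. To make these spheres solutions they added cubic terms to the action. It was later understood that product backgrounds with finite internal matrices have vanishing index, so that every chiral fermion has a mirror partner [3,4].

Subsequent work has dealt with the mirrors in several ways. Aoki, Nishimura and Tsuchiya [5] obtained three generations from five stacks. They assumed an induced Myers term, squashed one sphere, and chose a matrix warp factor to remove the mirrors. Steinacker and Zahn [6] obtained two generations with heavier mirrors, using an additional potential. Squashed coadjoint orbits give three generations together with a mirror sector [7]. In the numerical solutions of [8] the zero modes again come in pairs of opposite chirality. Unpaired fermions do occur in a unitary matrix model with a different Dirac operator [9]. To our knowledge, no solution of the original equations of motion has been shown to have three SM generations and no mirrors.

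In the present paper we construct such a solution and prove that it is free of tachyons. We use infinite matrices, as for the flat branes of [2], since the index theorem leaves no alternative for product backgrounds. A transverse intersection of two flat branes gives only one zero mode, so we replace some of the planes by curves of degree $g$. Reversing the orientation of a curve reverses the chirality of its zero modes.

Several ingredients are known. The assignment of particles to five stacks is that of [2,5]. Quantized holomorphic curves were introduced by Cornalba and Taylor [10], and the weighted shift ansatz used here was studied in [11,12]. Intersections that preserve different supersymmetries, and Higgs fields that arise as brane tachyons, appear in the string models of [13]. What is new is the combined solution and the determination of its zero modes, stability and Yukawa couplings.

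Section 2 introduces the branes, and section 3 determines their fermionic zero modes. Section 4 states the main result and treats the Higgs and Yukawa sectors. Stability is proved in section 5, and section 6 discusses the limits of the construction. Three estimates are derived in the appendices.

## 2 The IKKT matrix model

**Action and backgrounds.** Up to normalization, the action is
$$S=-\mathrm{Tr}\Big(\tfrac14[X_a,X_b][X^a,X^b]+\tfrac12\bar\psi\,\Gamma^a[X_a,\psi]\Big),\qquad a,b=0,\dots,9 .$$
We take $X^\mu=\bar X^\mu\otimes 1$, where $\bar X^\mu$ generate the Moyal–Weyl plane $\mathbb R^4_\theta$, and $X^{3+i}=1\otimes Y^i$ for $i=1,\dots,6$. The equations of motion reduce to
$$\Box Y^i=0,\qquad \Box=\sum_j[Y^j,[Y^j,\,\cdot\,]] .\tag{1}$$

**Holomorphic solutions.** Put $Z_k=Y^{2k-1}+iY^{2k}$, and suppose that
$$[Z_k,Z_l]=0,\qquad \sum_{k=1}^3[Z_k^\dagger,Z_k]=\zeta\,1 .\tag{2}$$
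The Jacobi identity gives $\Box Z_l=\frac12\sum_k[[Z_k,Z_k^\dagger],Z_l]=0$, so (1) holds. Direct sums of such solutions also solve (1), even if their values of $\zeta$ differ.

**Curves and planes.** Fix an integer $g\ge2$ and $\lambda>0$. On $\ell^2(\mathbb N_0)$ define
$$W|n\rangle=\sqrt{v_{n+1}}\,|n+1\rangle,\qquad r_n=v_{n+1}\cdots v_{n+g},$$
with $v_n=0$ for $n\le0$. The condition $[W^\dagger,W]+\lambda^2[W^{\dagger g},W^g]=1$ reads
$$v_{n+1}-v_n+\lambda^2(r_n-r_{n-g})=1,\qquad n\ge0 .\tag{3}$$
Appendix A constructs a solution with
$$0<v_n\le n\ \ (n\ge1),\qquad |v_{n+1}-v_n|\le1,\qquad \lim_{n\to\infty}\frac{g\lambda^2v_n^g}{n}=1,\qquad \lim_{\lambda\to0}v_n=n .\tag{4}$$
We fix one such solution for each $\lambda$. Uniqueness is not needed.

Let $0<\rho<1$, $\theta,\theta'>0$ and $z,c\in\mathbb R$, and let $a,a'$ be two independent annihilation operators. We use three solutions of (2):
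$$\begin{aligned}
\mathcal C_+(z):&\quad Z=(W,\ \lambda W^g,\ z), &&\zeta=1,\\
\mathcal C_-(z):&\quad Z=(\rho W^\dagger,\ \rho\lambda W^{\dagger g},\ z), &&\zeta=-\rho^2,\\
\mathcal P(c):&\quad Z=(\sqrt\theta\,a^\dagger,\ c,\ \sqrt{\theta'}\,a'^\dagger), &&\zeta=\theta+\theta' .
\end{aligned}\tag{5}$$
The first is a D5 brane on the smooth curve $z_2=\lambda z_1^g$, $z_3=z$. The second is a D5 brane on $z_2=\lambda\rho^{1-g}z_1^g$, $z_3=z$, with the opposite orientation. The third is a flat D7 brane at $z_2=c$.

Each brane is irreducible. Indeed, an operator commuting with $W$ and $W^\dagger$ preserves the line $\ker W^\dagger$, whose generator is cyclic for $W$. The same argument applies to the oscillators.

## 3 Intersecting branes

### 3.1 Multiple brane backgrounds

Consider a direct sum of branes of type (5). Normalizable fluctuations in the block $(I,J)$ are Hilbert–Schmidt operators from $\mathcal H_J$ to $\mathcal H_I$. On this space define
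$$T_k\phi=Z_k^{I}\phi-\phi Z_k^{J},\qquad\text{so that}\qquad [T_k,T_l]=0,\quad \sum_k[T_k^\dagger,T_k]=\delta:=\zeta_I-\zeta_J .$$
We write $|n,m\rangle$ for $|n\rangle\langle m|$. Right multiplication by a real matrix then acts as its adjoint on the second label.

**Fermions.** Represent the internal gamma matrices by three fermionic oscillators, $\Delta_{2k-1}=\alpha_k^\dagger+\alpha_k$ and $\Delta_{2k}=i(\alpha_k^\dagger-\alpha_k)$. The internal Dirac operator becomes
$$D=\Delta_i[Y^i,\cdot\,]=Q+Q^\dagger,\qquad Q=\sum_k\alpha_k^\dagger T_k,\qquad Q^2=0 .$$
Thus $Q$ is the Koszul differential of the commuting operators $T_k$, and
$$K:=D^2=\Box+\frac\delta2+\sum_{k,l}[T_k,T_l^\dagger]\,\alpha_k^\dagger\alpha_l .\tag{6}$$
Let $K_p$ be the restriction of $K$ to degree $p=\sum_k\alpha_k^\dagger\alpha_k$.

The internal chirality is $(-1)^p$. The ten-dimensional Weyl condition ties it to the four-dimensional chirality, and we call odd $p$ left-handed. The Majorana condition identifies the block $(J,I)$ with the antiparticles of $(I,J)$.

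**Bosons.** In background gauge, the linearized equations of motion give the squared mass operator $\Box$ for the four-dimensional vectors. For the six scalars they give
$$(\mathcal MA)_i=\Box A_i+2\sum_j[[Y^i,Y^j],A_j] .$$
The second term is absent from the scalar mass formula of [2]. It cannot be dropped, since it produces tachyons already for flat branes [14].

In terms of $\phi_k=A_{2k-1}+iA_{2k}$ and $\tilde\phi_k=A_{2k-1}-iA_{2k}$,
$$(\mathcal M\phi)_k=\Box\phi_k+\sum_l[T_k,T_l^\dagger]\phi_l,\qquad (\mathcal M\tilde\phi)_k=\Box\tilde\phi_k+\sum_l[T_k^\dagger,T_l]\tilde\phi_l .$$
Compare this with (6) acting on $\sum\phi_k\alpha_k^\dagger|000\rangle$ and on $\sum\tilde\phi_k\alpha_k|111\rangle$. The result is
$$\Box=K_0-\frac\delta2,\qquad \mathcal M\cong\Big(K_1-\frac\delta2\Big)\oplus\Big(K_2+\frac\delta2\Big).\tag{7}$$
Hence the graded Dirac spectrum determines all boson masses.

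**The third direction.** In every block, $T_3$ commutes with $T_1,T_2$ and their adjoints. Therefore
$$K=L+T_3^\dagger T_3\,\alpha_3\alpha_3^\dagger+T_3T_3^\dagger\,\alpha_3^\dagger\alpha_3 ,\tag{8}$$
where $L=L_0\oplus L_1\oplus L_2$ is the square of the Dirac operator $D'$ built from $T_1,T_2$ alone. With the constant $\sigma=\sum_{k\le2}[T_k^\dagger,T_k]$ we have
$$L_0=T_1^\dagger T_1+T_2^\dagger T_2,\qquad L_2=T_1T_1^\dagger+T_2T_2^\dagger=L_0-\sigma .\tag{9}$$

**Domains.** All operators are first defined on finite linear combinations of basis vectors. By (4), each $T_k$ is a finite sum of weighted shifts with weights $O(\sqrt{N+1})$, where $N$ is the total occupation number. Hence $\|D^je\|\le C^j\sqrt{j!}$ for each basis vector $e$, with $C$ depending on $e$. The basis vectors are therefore analytic for $D$ and for $K$.

By Nelson's theorem, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint [15]. The zero modes are thus exactly the square-summable solutions of the componentwise equations. A zero mode of definite degree is annihilated by $Q$ and $Q^\dagger$ separately.

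### 3.2 Explicit cases and chiral fermions

Between a curve and a plane, $T_3=z-\sqrt{\theta'}a'$. The operator $T_3^\dagger T_3$ has spectrum $\theta'\mathbb N_0$, with a single coherent ground state, and $T_3T_3^\dagger=T_3^\dagger T_3+\theta'$. By (8), the zero modes of $D$ in such a block correspond to those of $D'$, in the same degree.

#### 3.2.1 $\mathcal C_+\cap\mathcal P$

Here
$$T_1=W-\sqrt\theta\,a,\qquad T_2=\lambda W^g-c .$$
Let $D'_0$ be obtained from $D'$ by dropping $W$ from $T_1$ and $c$ from $T_2$. Its square is diagonal. Each eigenvalue is the sum of $\theta m$ or $\theta(m+1)$ and of $\lambda^2r_n$ or $\lambda^2r_{n-g}$. By (4), these eigenvalues are comparable to $n+m$ when $n+m$ is large. The kernel consists of the $g$ odd states $\alpha_2^\dagger|n,0\rangle$ with $n<g$.

The omitted terms have weights $O((n+1)^{1/2g})$. Since $g\ge2$, they are compact relative to $D'_0$. Such a perturbation preserves the domain, the compactness of the resolvent and the Fredholm index [16]. So $D'$ has discrete spectrum, and
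$$\dim\ker L_0-\dim\ker L_1+\dim\ker L_2=-g .$$

The even kernels vanish. First, $\lambda W^g-c$ is injective on arbitrary sequences, as one sees from the lowest non-zero component. Thus $\ker L_0=0$. Second, a vector $\chi\in\ker L_2$ satisfies $W^\dagger\chi=\sqrt\theta\,a^\dagger\chi$ and $\lambda W^{\dagger g}\chi=c\chi$. These imply $(\lambda\theta^{g/2}a^{\dagger g}-c)\chi=0$, and so $\chi=0$ for the same reason.

*This block has exactly $g$ zero modes, all of degree one.*

#### 3.2.2 $\mathcal C_-\cap\mathcal P$

Now
$$T_1=\rho W^\dagger-\sqrt\theta\,a,\qquad T_2=\rho\lambda W^{\dagger g}-c .$$
The same comparison applies, but the kernel of $D'_0$ consists of the even states $|n,0\rangle$ with $n<g$. The spectrum is discrete and the index is $+g$.

Since $\sigma=-\rho^2-\theta<0$, equation (9) gives $\ker L_2=0$. A solution of $T_1\chi=0$ is determined by its $m=0$ component. If also $T_2\chi=0$, that component solves a recursion of order $g$. Hence $\dim\ker L_0\le g$. The index then forces $\dim\ker L_0=g$ and $\ker L_1=0$.

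*This block has exactly $g$ zero modes, all of degree zero.*

#### 3.2.3 Separated branes

If some $T_k$ is a constant $t$, its term in $D$ anticommutes with the other terms, and $K\ge|t|^2$. This gives $K\ge(z-z')^2$ between curves at $z$ and $z'$, and $K\ge(c-c')^2$ between two planes.

#### 3.2.4 A single brane

We show that the diagonal blocks have no normalizable zero modes. On a plane, $K=\Box$. A zero mode would commute with all the oscillators, so it would be a multiple of the identity, which is not Hilbert–Schmidt.

On a curve, $T_3=0$. It suffices to treat $\mathcal C_+$, since passing to $\mathcal C_-$ only rescales $D'$ and exchanges $\alpha_k$ with $\alpha_k^\dagger$.

An infinite matrix $B$ commuting with $W$ is determined by $B|0\rangle$, so it is a formal series $\sum_{k\ge0}\kappa_kW^k$. Since $v_n\to\infty$, its entries obey $|B_{n+k,n}|\ge|\kappa_k|$ for large $n$. It follows that
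$$[W,B]=0\ \text{ and }\ \sum_n\frac{|B_{n+k,n}|^2}{(n+1)^{(g-1)/g}}<\infty\ \text{ for all }k\quad\Longrightarrow\quad B=0 .\tag{10}$$
In particular, $L_0=L_2$ has no kernel.

In degree one, put $\mathcal E\phi=\sum_{i=0}^{g-1}W^i\phi\,W^{g-1-i}$, so that $[W,\mathcal E\phi]=[W^g,\phi]$. The zero mode equations become
$$[W,\ \phi_2-\lambda\mathcal E\phi_1]=0,\qquad [W^\dagger,\ \phi_1+\lambda\mathcal E^\dagger\phi_2]=0 .$$
The weights of $\mathcal E$ are $O((N+1)^{(g-1)/2g})$. Thus (10) and its adjoint give $\phi_2=\lambda\mathcal E\phi_1$ and $\phi_1=-\lambda\mathcal E^\dagger\phi_2$. This says that $(\phi_1,\phi_2)$ has eigenvalue $i$ under
$$\begin{pmatrix}0&-i\lambda\mathcal E^\dagger\\ i\lambda\mathcal E&0\end{pmatrix}.$$
That operator is essentially self-adjoint, by the argument used for $D$. Hence $\phi_1=\phi_2=0$.

## 4 A standard model solution

### 4.1 Three generations from five stacks

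We take the direct sum of the stacks in table 1, with real $s,c\neq0$ and the fluxes
$$\theta=\frac{1-\rho^2}{2}+2\eta,\qquad \theta'=\frac{1+\rho^2}{2},\qquad \eta\ge0 .\tag{11}$$

| Stack | Brane | Copies | Value of the hypercharge generator |
|---|---|---|---|
| $w$ (weak) | $\mathcal C_+(0)$ | 2 | $0$ |
| $u$ (up) | $\mathcal C_-(s)$ | 1 | $1$ |
| $d$ (down) | $\mathcal C_-(-s)$ | 1 | $-1$ |
| $C$ (colour) | $\mathcal P(0)$ | 3 | $-1/3$ |
| $\ell$ (lepton) | $\mathcal P(c)$ | 1 | $1$ |

*Table 1. The five stacks.*

The five branes are irreducible. They are mutually inequivalent, as their constant components show. The unbroken gauge group is therefore $U(3)\times U(2)\times U(1)^3$.

Sections 3.2.1 and 3.2.2 give the zero modes in table 2. Sections 3.2.3 and 3.2.4 exclude any others. We follow [2] in writing the quarks as $\bar 3$, which is a convention.

| Block | $SU(3)\times SU(2)$ | Hypercharge | Degree | Particle |
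|---|---|---|---|---|
| $(w,C)$ | $(\bar3,2)$ | $1/3$ | 1 | $Q_L$ |
| $(u,C)$ | $(\bar3,1)$ | $4/3$ | 0 | $u_R$ |
| $(d,C)$ | $(\bar3,1)$ | $-2/3$ | 0 | $d_R$ |
| $(w,\ell)$ | $(1,2)$ | $-1$ | 1 | $l_L$ |
| $(u,\ell)$ | $(1,1)$ | $0$ | 0 | $\nu_R$ |
| $(d,\ell)$ | $(1,1)$ | $-2$ | 0 | $e_R$ |

*Table 2. The fermionic zero modes. Each row occurs exactly $g$ times.*

The five-stack D5/D7 models of [2] were discarded there because their chiralities came out wrong. The opposite orientations of $\mathcal C_+$ and $\mathcal C_-$ remove this obstacle.

**Main result.** *Fix $g\ge2$ and $0<\rho<1$.*

1. *For all $\lambda>0$, $\eta\ge0$ and $s,c\ne0$, table 1 defines an exact solution of the undeformed IKKT model. The kernel of its internal Dirac operator consists of the $g$ generations in table 2 and their antiparticles. The remaining off-diagonal fermion spectrum is separated from zero.*

2. *Let $\lambda$ be sufficiently small, and let $\eta>0$ be sufficiently small, depending on $\lambda$ and $c$. For any $m_H^2\ge0$ one can choose $s$ so that the background has no tachyon and contains two Higgs doublets of squared mass $m_H^2$. All other off-diagonal boson masses have a positive lower bound independent of $m_H$.*

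3. *Suppose in addition that $c$ lies outside a discrete set depending on $\lambda$. Then, for sufficiently small $\eta$, all four Yukawa matrices have rank $g$. As $\eta\to0$ and then $\lambda\to0$, the quark couplings approach the ratios $1:\rho:\dots:\rho^{g-1}$.*

Part 1 has been proved above. Part 2 follows from sections 4.2 and 5, and part 3 from section 4.3. The standard model corresponds to $g=3$.

### 4.2 The Higgs doublets

In the blocks $(w,u)$ and $(w,d)$, write $x=W\otimes1$ and $y=1\otimes W$. Then
$$T_1=x-\rho y,\qquad T_2=\lambda(x^g-\rho y^g),\qquad T_3=\mp s,\qquad \delta=\sigma=2\theta' .\tag{12}$$
Appendix B shows that $L_1$ has discrete spectrum. For small $\lambda$ its lowest eigenvalue is simple and equals
$$\mu=\lambda^2\Big(\frac{g!\,(\rho-\rho^g)^2}{(1+\rho^2)^g}+o(1)\Big).\tag{13}$$
The next eigenvalue is $(g+1)\mu\,(1+o(1))$. The normalized lowest eigenvector has finite rank and is annihilated by $Q^\dagger$. With a suitable phase it satisfies
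$$(\phi_1,\phi_2)\longrightarrow(|0\rangle\langle0|,\ 0)\qquad\text{in norm as }\lambda\to0 .\tag{14}$$

By (7)–(9), the bosonic mass operators in these blocks are $L_1+s^2-\theta'$, together with operators bounded below by $s^2+\theta'$. Each of the two blocks therefore has a single lightest doublet, with
$$m_H^2=s^2-\theta'+\mu .\tag{15}$$
It has $\tilde\phi=0$ and $Q^\dagger\phi=0$, so it satisfies the background gauge condition and is not a gauge mode. The hypercharges of the two doublets are $-1$ and $+1$.

Varying $s$ tunes $m_H^2$ through zero. At that point the next doublet has squared mass $g\mu\,(1+o(1))$. The fermions in these blocks have squared mass at least $s^2=\theta'-\mu$.

### 4.3 Yukawa couplings

Insert the normalized Higgs mode into the fermionic action. Up to the overall coupling constant, this gives
$$y_{ij}=\langle\chi^w_i,\ \Phi\,\chi_j^u\rangle,\qquad \Phi=\alpha_1^\dagger\phi_1+\alpha_2^\dagger\phi_2 .\tag{16}$$
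Here $\chi^w_i$ and $\chi^u_j$ are orthonormal zero modes ending on the same plane, and $\phi_k$ acts by left multiplication. The third direction contributes the coherent state overlap $e^{-s^2/2\theta'}$. The remaining factor does not depend on $s$. Replacing $u$ by $d$ gives the same matrix.

Set $\eta=0$ first. For the colour plane, appendix C shows that the singular values of (16) are
$$y_j=e^{-s^2/2\theta'}\Big(\sqrt{\theta'}\,\rho^{\,j}+o(1)\Big),\qquad j=0,\dots,g-1,\qquad\lambda\to0 .\tag{17}$$
In particular, they are all non-zero for small $\lambda$. The hierarchy arises because the wave functions carry increasing angular momentum about the intersection point. This resembles the F-theory mechanism of [17].

For the lepton plane, fix such a $\lambda$. The operator $D'$ depends on $c$ through a bounded term linear in $c$. By section 3.2, zero is an isolated eigenvalue of constant multiplicity. The projectors onto the zero modes are therefore real-analytic in $c$ [16], and so is $|\det y|^2$. This function is non-zero at $c=0$, so its real zeros form a discrete set.

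Finally, changing $\eta$ is a relatively bounded perturbation of $D'$. The projectors are continuous in $\eta$, and full rank persists for small $\eta>0$. This proves part 3.

## 5 Stability

The choice (11) has a simple meaning. At $\eta=0$, the branes $\mathcal C_+$ and $\mathcal P$ satisfy (2) with the same $\zeta$. So do $\mathcal C_-$ and $\mathcal P$, once $Z_3$ is replaced by $Z_3^\dagger$. The two kinds of intersection thus preserve different supersymmetries, as in [13]. We now show that a small $\eta>0$ makes the scalars massive at both kinds of intersection.

**The weak stack and a plane.** Here $\delta=-2\eta$. By (7), the mass operators are
$$K_0+\eta,\qquad K_1+\eta,\qquad K_2-\eta .$$
Section 3.2.1 shows that $K_2$ has discrete spectrum and no kernel. Let $\gamma_+>0$ be its lowest eigenvalue. All squared masses in this block are at least $\min(\eta,\gamma_+-\eta)$.

**The up or down stack and a plane.** Here $\delta=-2(\theta'+\eta)$ and $\sigma=-(\theta'+2\eta)$. The operators $K_0-\delta/2$ and $K_1-\delta/2$ are at least $\theta'+\eta$. By (8) and (9), the remaining operator is
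$$K_2+\frac\delta2=\big(L_0+T_3^\dagger T_3+\eta\big)\oplus\big(L_1+T_3^\dagger T_3-\eta\big).$$
By section 3.2.2, the lowest eigenvalue $\gamma_-$ of $L_1$ is positive. All squared masses in this block are at least $\min(\eta,\gamma_--\eta)$.

The eigenvalues $\gamma_\pm$ are continuous in $\eta$ and positive at $\eta=0$. They do not depend on $s$. We can therefore choose $\eta>0$ with $2\eta<\gamma_\pm$ for both planes. Every boson between a curve and a plane then has squared mass at least $\eta$.

**The other blocks.** The blocks $(w,u)$ and $(w,d)$ were treated in section 4.2. In all remaining blocks $\delta=0$, so the bosonic operators are restrictions of $K$. Table 3 collects the bounds.

| Block | Lower bound on squared boson masses |
|---|---|
| curve and plane | $\eta$ |
| $(w,u)$, $(w,d)$ | one doublet each at $m_H^2$; otherwise $g\mu\,(1+o(1))$ |
| $(u,d)$ | $4s^2$ |
| $(C,\ell)$ | $c^2$ |
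| diagonal | $0$, with no normalizable zero mode |

*Table 3. The bosonic spectrum for $m_H^2\ge0$.*

Since $s^2\ge\theta'-\mu>0$ by (15), this proves part 2.

The same bounds have two further consequences. For slightly negative $m_H^2$, the two Higgs doublets are the only unstable modes. For arbitrary $\lambda$, the background is free of tachyons whenever $s^2\ge\theta'$ and $\eta$ is small, because $L_1\ge0$.

## 6 Discussion and conclusions

We have shown that the original IKKT equations have tachyon-free solutions with exactly the chiral fermions of the SM, extended by right-handed neutrinos. The three generations arise from the degree of a smooth, connected curve. The same background supplies two light Higgs doublets and Yukawa matrices of full rank. No term is added to the action, and no warp factor is introduced.

The main limitation is non-compactness. The chiral fermions and the Higgs doublets are normalizable four-dimensional fields, but the gauge multiplets propagate on six- or eight-dimensional world-volumes. Their constant modes are not normalizable, so we do not obtain finite four-dimensional gauge couplings.

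Some non-compactness is unavoidable for product backgrounds. If the colour and weak stacks both had finite internal matrices, the even and odd spinor spaces in the block $(w,C)$ would have equal finite dimension. The net number of quark doublets would then vanish [3,4]. Whether chirality can emerge in a limit of finite matrices is a separate question [8], which we have not addressed.

Our stability statement concerns the classical fluctuation operator. We have not computed quantum corrections or determined the fate of the extra $U(1)$ factors. The Higgs mass is tuned. The up and down Yukawa matrices coincide, so the configuration does not fit the observed masses and mixings. Displacing $u$ and $d$ independently in $z_1$ and $z_2$ preserves the equations of motion and the zero mode count, and is a natural next step for the study of flavour.

## Appendix A. The weights of the curve

We need a positive solution of (3) with bounded increments. The argument combines a fixed point theorem with the standard bound on unit currents in an electrical network [18].

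Fix $M>g$ and a vector $w\in\prod_{n=1}^M[0,n]$. On the vertices $0,\dots,M$, give the edges $(m,m+1)$ conductance $1$. Give the edges $(m,m+g)$ conductance $\lambda^2w_{m+1}\cdots w_{m+g-1}$. Denote these conductances by $C_{mn}$.

There is a unique potential $v$ with $v_0=0$ that drives a unit current between $M$ and $0$. It depends continuously on $w$. For every set $S$ of vertices,
$$\sum_{m\in S,\ n\notin S}C_{mn}(v_n-v_m)=1_{0\in S}-1_{M\in S}.\tag{18}$$

Take $S=\{v\le t\}$ with $\min v\le t<\max v$. All terms in (18) are non-negative, and at least one is positive. Hence $0\in S$ and the sum equals $1$. It follows that $v\ge0$ and that no edge carries a current greater than $1$. In particular, $|v_{n+1}-v_n|\le1$ and $0\le v_n\le n$.

Brouwer's theorem now gives a fixed point $v=w$. At this fixed point, the current through the edge $(m,m+g)$ is $\lambda^2(r_m-r_{m-1})$. Equation (18) with $S=\{0,\dots,n\}$ then telescopes to (3), for $n\le M-g$. A diagonal subsequence as $M\to\infty$ solves (3) for all $n$, with the same bounds.

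Summing (3) gives
$$v_n+\lambda^2\sum_{j=n-g}^{n-1}r_j=n .\tag{19}$$
Every term on the left contains the factor $v_n$. Thus $v_n>0$, and $v_m\le m$ implies
$$\frac{n}{1+g\lambda^2(n+g)^{g-1}}\le v_n\le n .\tag{20}$$
All factors of the $r_j$ in (19) lie within $g$ of $v_n$, so
$$v_n+g\lambda^2\max(v_n-g,0)^g\ \le\ n\ \le\ v_n+g\lambda^2(v_n+g)^g .\tag{21}$$
Equations (20) and (21) give the two limits in (4).

## Appendix B. The spectrum between opposite curves

**Reduction to $L_2$.** Identify the finite vectors with polynomials in $x,y$ acting on $|0,0\rangle$. Let $V_k$ be the space of homogeneous polynomials of degree $k$, with $V_k=0$ for $k<0$. The Koszul complex of (12) is the orthogonal sum of the finite complexes
$$V_{k-g-1}\longrightarrow V_{k-g}\oplus V_{k-1}\longrightarrow V_k .$$
Since $\rho^g\ne\rho$, the polynomials $T_1$ and $T_2$ are coprime. Each complex is therefore exact at its first two terms. Counting dimensions, $L_2$ has one zero mode in $V_k$ for $k<g$ and none for $k\ge g$.

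The eigenvalues of $L_1$, with multiplicity, are those of $L_0$ together with the non-zero eigenvalues of $L_2$. Since $L_0\ge\sigma$, it remains to study $L_2$.

**Large $k$.** Let $\lambda\le1$, and let $\nu$ be the inverse of the function $v\mapsto v+g\lambda^2v^g$ on $[0,\infty)$. It is increasing and concave, and $\nu(k)\to\infty$ uniformly in $\lambda\le1$.

By (21), $v_n\ge2g$ beyond some index independent of $\lambda$. Whenever $v_n\ge 2g$, (21) also gives $\nu(n)/2\le v_n\le2\nu(n)$. For $k$ above a threshold independent of $\lambda$, we obtain $\nu(k)\ge1$ and
$$v_n\le2\nu(k)\quad(n\le k),\qquad r_{n-g}\ge\big(\nu(k)/8\big)^g\quad(k/2\le n\le k).\tag{22}$$

With $E=\sum_{i=0}^{g-1}x^i(\rho y)^{g-1-i}$ we have the identities
$$(\rho-\rho^g)\,y^g=T_1E-T_2/\lambda,\qquad (\rho-\rho^g)\,x^g=\rho\,T_1E-\rho^gT_2/\lambda .$$
Apply their adjoints to a unit vector $\psi\in V_k$. In each basis vector of $V_k$, one of the two labels is at least $k/2$. Thus (22) gives
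$$\Big(\frac{\nu(k)}8\Big)^g\le\|x^{\dagger g}\psi\|^2+\|y^{\dagger g}\psi\|^2\le C\Big(\nu(k)^{g-1}\|T_1^\dagger\psi\|^2+\lambda^{-2}\|T_2^\dagger\psi\|^2\Big).$$
Consequently
$$L_2\big|_{V_k}\ge\lambda^2\nu(k)/C' ,\tag{23}$$
where $C$ and $C'$ depend only on $g$ and $\rho$. This proves that the spectrum is discrete.

**Fixed $k$.** As $\lambda\to0$, the operators $x$ and $y$ tend to ordinary creation operators. On $V_k$, the operator $L_2$ then tends to a matrix with simple eigenvalues $0,\sigma,\dots,k\sigma$. Its null vector is
$$\omega_k=\frac{(\rho x+y)^k\,|0,0\rangle}{\sqrt{k!\,\sigma^k}} .$$
In this limit $x^\dagger\omega_k=\rho\sqrt{k/\sigma}\,\omega_{k-1}$ and $y^\dagger\omega_k=\sqrt{k/\sigma}\,\omega_{k-1}$. For $k\ge g$ it follows that
$$\|(x^{\dagger g}-\rho y^{\dagger g})\,\omega_k\|^2=\Lambda_k:=\frac{(\rho-\rho^g)^2}{\sigma^g}\,\frac{k!}{(k-g)!} .$$

Let $\mu_k$ be the lowest eigenvalue of $L_2$ on $V_k$, with unit eigenvector $\psi_k\to\omega_k$. Then $\mu_k\ge\|T_2^\dagger\psi_k\|^2=\lambda^2(\Lambda_k+o(1))$. The unit vector in $\ker T_1^\dagger\cap V_k$ also tends to $\omega_k$, and using it as a trial vector gives the matching upper bound. Hence $\mu_k=\lambda^2(\Lambda_k+o(1))$.

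The numbers $\Lambda_k$ increase strictly, and $\Lambda_{g+1}=(g+1)\Lambda_g$. By (23), only finitely many $k$, independent of $\lambda$, can contribute eigenvalues below $2\lambda^2\Lambda_{g+1}$. This proves (13), the simplicity of $\mu=\mu_g$, and the value of the next eigenvalue.

The corresponding eigenvector of $L_1$ is
$$(\phi_1,\phi_2)=\mu^{-1/2}\big(-T_2^\dagger\psi_g,\ T_1^\dagger\psi_g\big)\in V_0\oplus V_{g-1},$$
which lies in the image of $Q^\dagger$. Since $\|T_2^\dagger\psi_g\|^2/\mu\to1$, equation (14) follows.

## Appendix C. The overlap of the zero modes

Set $c=\eta=0$, so that $1-\theta=\theta+\rho^2=\theta'$, and omit the third direction.

**Right-handed modes.** For each $j<g$, the operator $\rho W^\dagger-\sqrt\theta\,a$ has one null vector in the span of the states $|n,m\rangle$ with $n+m=j$. It is also annihilated by $W^{\dagger g}$. These vectors are the $\chi^u_j$. As $\lambda\to0$ they tend to
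$$\frac{(\sqrt\theta\,W+\rho\,a^\dagger)^j\,|0,0\rangle}{\sqrt{j!\,\theta'^{\,j}}},$$
where $W$ has become an ordinary creation operator. Put $f_j=|0,j\rangle$. By (14), as a pair of degree-one components,
$$\Phi\chi_j^u=\Big(\frac{\rho^2}{\theta'}\Big)^{j/2}(f_j,0)+o(1).\tag{24}$$

**Left-handed modes.** In the block $(w,C)$ we have $T_1=W-\sqrt\theta\,a$ and $T_2=\lambda W^g$. Let $\Pi$ be the projector onto the zero modes. Because $a^gf_j=0$, the vector
$$\xi_j=\Big(f_j,\ \lambda\sum_{i=0}^{g-1}W^i(\sqrt\theta\,a)^{g-1-i}f_j\Big)=(f_j,0)+o(1)$$
is annihilated by $Q$. The charge $m-n+\alpha_1^\dagger\alpha_1+g\,\alpha_2^\dagger\alpha_2-1$ commutes with $D'$ and equals $j$ on $\xi_j$. The vectors $\Pi\xi_j$ are therefore orthogonal. We claim that
$$\|\Pi\xi_j\|\longrightarrow(1-\theta)^{(j+1)/2}.\tag{25}$$
Together, (24) and (25) give (17).

*Upper bound.* For every finite vector $\tau$ of degree zero, $\|\Pi\xi_j\|\le\|\xi_j-Q\tau\|$. Let $\lambda\to0$ and then minimize over $\tau$. The result is the norm of the projection of $f_j$ onto the kernel of the limiting operator $T_1^\dagger$. In the sector $m-n=j$, that kernel is spanned by
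$$\sum_{n\ge0}\binom{n+j}{j}^{1/2}\theta^{n/2}\,|n,n+j\rangle ,$$
whose squared norm is $(1-\theta)^{-j-1}$. Thus $\limsup\|\Pi\xi_j\|\le(1-\theta)^{(j+1)/2}$.

*Lower bound.* Put $R=\lceil\lambda^{-1/g}\rceil$ and $b_n=\big(\theta^n(n+j)!/(j!\,v_1\cdots v_n)\big)^{1/2}$. Define
$$\beta_1=\sum_{n=0}^Rb_n|n,n+j\rangle,\qquad \beta_2=\frac{\sqrt{\theta(R+j+1)}\;b_R}{\lambda\sqrt{r_R}}\,|R+g,\,R+j+1\rangle .$$
Direct substitution gives $T_1^\dagger\beta_1+T_2^\dagger\beta_2=0$. So $\beta=(\beta_1,\beta_2)$ is orthogonal to the image of $Q$, while $\xi_j$ is orthogonal to the image of $Q^\dagger$. The closures of these two images are mutually orthogonal and together span the complement of the zero modes. Therefore
$$|\langle\beta,\xi_j\rangle|=|\langle\beta,\Pi\xi_j\rangle|\le\|\beta\|\,\|\Pi\xi_j\| .$$

By (20), $v_n/n\to1$ uniformly for $1\le n\le R+g$. Fix $\tilde\theta$ with $\theta<\tilde\theta<1$. For small $\lambda$ and all $n\le R$, we then have $b_n^2\le\binom{n+j}{j}\tilde\theta^{\,n}$. Dominated convergence gives $\|\beta_1\|^2\to(1-\theta)^{-j-1}$. Since $b_R$ is exponentially small in $\lambda^{-1/g}$, we also have $\|\beta_2\|\to0$. Finally $\langle\beta,\xi_j\rangle\to1$, which gives the lower bound and proves (25).
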